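\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Random regularization via Gram determinants]{Random regularization of Brown measure\\ via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\st}{^{\star}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We give a short proof of \'Sniady's theorem that a small Gaussian correction
makes the eigenvalue distributions of a sequence of matrices converge almost
surely to the Brown measure of its limit in $\star$--moments. Expanding
$\det(X\st X+\epsilon)$ in Gram determinants yields one exponential moment
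bound, uniform in the matrix being corrected. This bound replaces both the
stochastic calculus of the original proof and the singular value estimates of
later approaches.
\end{abstract}

\maketitle

\section{Introduction}

The $\star$--moments of a large matrix are usually much more accessible than
its eigenvalues. If matrices $A^{(N)}$ converge in $\star$--moments to an
operator $x$, the natural candidate for the limit of their eigenvalue
distributions is the Brown measure of $x$. For matrices which are not normal
this guess can be wrong: nilpotent Jordan blocks converge to a Haar unitary,
whose Brown measure lives on the unit circle.

Random noise removes such examples. Haagerup \cite{Haa} showed this for a
correction of Cauchy type, and \'Sniady \cite{Sni} for a standard Gaussian
matrix $G^{(N)}$. By \'Sniady's theorem, for fixed $t>0$ the eigenvalue
distribution of $A^{(N)}+\sqrt t\,G^{(N)}$ converges almost surely to the Brown
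measure of $x+\sqrt t\,c$, where $c$ is a circular element free from $x$. For a
suitable sequence $t=t_N\to0$ it converges to the Brown measure of $x$ itself.

The difficulty is to show that small singular values contribute little to the
logarithm of the determinant. \'Sniady derives stochastic differential
equations for the singular values, shows that the solutions do not collide,
and proves a comparison theorem which reduces the problem to a centered
Gaussian matrix. The other standard route is that of Tao and Vu \cite{TV},
surveyed in \cite{BC}. It needs a bound for the least singular value (see
\cite{SST} for Gaussian noise) and a separate bound for the intermediate ones.
The latter comes from deleting rows, interlacing, the negative second moment
identity and concentration of distances. Least singular value bounds also
underlie the results on polynomially small noise \cite{GWZ,VZ}, which put
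additional conditions on $A^{(N)}$, and the recent results on polynomials in
Gaussian matrices \cite{Han,CKMYZ}. Han and Song \cite{HS} work with the
determinant directly, using its second and fourth moments and a concentration
inequality, but their deterministic summand is diagonal.

In this article we prove \'Sniady's theorem in full, with almost sure
convergence and with no bound on the norms of $A^{(N)}$, from one inequality.
For every $N\times N$ matrix $A$ and $X=A+\sqrt t\,G^{(N)}$,
\begin{equation}\label{eq:intro}
\E\,\frac{\sqrt{\det(X\st X+\epsilon)}}{|\det X|}
\leq \exp\big(4N(\epsilon/t)^{1/3}\big).
\end{equation}
No individual singular value is estimated, and there is no division into
scales. The bound is exponential and does not depend on $A$, so Jensen's and
Markov's inequalities turn it at once into an almost sure statement, averaged
over the spectral parameter.

To prove \eqref{eq:intro} we write $\det(X\st X+\epsilon)$ as a sum over sets
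of deleted columns. Deleting $k$ columns divides the volume spanned by the
columns by a product of $k$ distances, and each distance is controlled by the
maximum of a Gaussian density. We do not know of an earlier appearance of
\eqref{eq:intro}, but its ingredients are familiar. Negative moments of
Gram--Schmidt distances are used in \cite{Sni} for the centered Gaussian
matrix. The term of first order in $\epsilon$ of our expansion is the negative
second moment identity of \cite{TV}, and distances to subspaces of higher
codimension are used to count small singular values in \cite{TV,Ngu}. The
passage from determinants to eigenvalues is the usual one
\cite{Gir,Brown}. The final step, in which $t$ tends to zero, follows the plan
of \cite{Sni}. All these steps are proved below, and no result of \cite{Sni}
is assumed.

\section{Preliminaries}

\subsection{Non--commutative probability spaces}
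We work in a von Neumann algebra $\A$ with a normal faithful tracial state
$\phi$. (A tracial $C\st$--algebra may be replaced by its weak closure in the
GNS representation.) An example is the algebra $\M_N$ of complex $N\times N$
matrices with $\tr=\frac1N\Tr$. Elements $y_n\in(\A_n,\phi_n)$ converge to $y$
\emph{in $\star$--moments} if $\phi_n(p(y_n,y_n\st))\to\phi(p(y,y\st))$ for
each non--commutative polynomial $p$.

\subsection{Fuglede--Kadison determinant and Brown measure}
For $y\in\A$ and $\epsilon\geq0$ put
$$L_\epsilon(y)=\tfrac12\,\phi\big(\ln(y\st y+\epsilon)\big).$$
As $\epsilon\downarrow0$, this decreases to $L_0(y)\in[-\infty,\infty)$, the
logarithm of the Fuglede--Kadison determinant \cite{FK}. Brown \cite{Brown}
showed that $\lambda\mapsto L_0(y-\lambda)$ is locally integrable on $\C$ and
that there is a probability measure $\mu_y$, the \emph{Brown measure}, with
\begin{equation}\label{eq:brown}
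\int f\,d\mu_y=\frac1{2\pi}\int_\C L_0(y-\lambda)\,\nabla^2f(\lambda)\,d\lambda
\qquad\text{for } f\in C_c^\infty(\C).
\end{equation}
For $X\in\M_N$ we have $L_\epsilon(X)=\frac1{2N}\ln\det(X\st X+\epsilon)$, and
$\mu_X$ gives mass $\frac1N$ to each eigenvalue, counted with multiplicity.

\subsection{A criterion for convergence of Brown measures}
The letter $K$ will always denote a disc in $\C$ with center $0$ and integer
radius, and $|K|$ its area. The average cost of the regularization is
$$D_{\epsilon,K}(y)=\frac1{|K|}\int_K
\big[L_\epsilon(y-\lambda)-L_0(y-\lambda)\big]\,d\lambda\ \geq 0.$$
By dominated convergence, $D_{\epsilon,K}(y)\downarrow0$ as
$\epsilon\downarrow0$.

\begin{lemma}\label{lem:criterion}
Suppose that $y_n\to y$ in $\star$--moments.
\begin{enumerate}
\item[(a)] For $\epsilon>0$ we have
$L_\epsilon(y_n-\lambda)\to L_\epsilon(y-\lambda)$ for each $\lambda$, and
also in $L^1(K)$ for each $K$.
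\item[(b)] If $\lim_{\epsilon\to0}\limsup_n D_{\epsilon,K}(y_n)=0$ for each
$K$, then $\mu_{y_n}\to\mu_y$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spectral distributions of $|y_n-\lambda|^2$ converge in moments to
that of $|y-\lambda|^2$. The limit has compact support, so they converge
weakly. Their first moments are bounded, so $\ln(r+\epsilon)$ is uniformly
integrable with respect to them. This gives pointwise convergence. It is
bounded on $K$, because
$\ln\epsilon\leq2L_\epsilon(y_n-\lambda)\leq\phi_n(|y_n-\lambda|^2)+\epsilon$.

(b) By (a) and the triangle inequality,
\begin{multline*}
\limsup_n\frac1{|K|}\int_K\big|L_0(y_n-\lambda)-L_0(y-\lambda)\big|\,d\lambda\\
\leq\limsup_n D_{\epsilon,K}(y_n)+D_{\epsilon,K}(y).
\end{multline*}
Letting $\epsilon\to0$ shows that the left side vanishes. By \eqref{eq:brown},
$\int f\,d\mu_{y_n}\to\int f\,d\mu_y$ for $f\in C_c^\infty(\C)$. All the
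measures have mass one, so the convergence is weak.
\end{proof}

\subsection{Gaussian matrices and the circular element}
\label{subsec:gauss}
A \emph{standard Gaussian matrix} $G^{(N)}$ is an $N\times N$ matrix whose
entries have independent centered Gaussian real and imaginary parts, each of
variance $\frac1{2N}$. Given $x\in\A$, we enlarge $\A$ so that it contains a
circular element $c$, with $\phi(c\st c)=1$, such that $\{x,x\st\}$ and
$\{c,c\st\}$ are free \cite{VDN}. The pairs $(x,e^{i\theta}c)$ and $(x,c)$ have
the same joint $\star$--moments for every real $\theta$.

We use Voiculescu's asymptotic freeness theorem \cite{Voi} in the following
form (see \cite[Lecture 22]{NS} or \cite[Chapter 4]{MS}). If non--random
matrices $A^{(N)}\in\M_N$ converge to $x$ in $\star$--moments, then
\begin{equation}\label{eq:voi}
\lim_{N\to\infty}\E\tr W(A^{(N)},G^{(N)})=\phi\big(W(x,c)\big)
\end{equation}
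for every word $W$ in two letters and their adjoints.

\section{Determinants of Gaussian perturbations}

For a random matrix $A^{(N)}\in\M_N$ and for $x\in\A$ we write
$$A^{(N)}_t=A^{(N)}+\sqrt t\,G^{(N)},\qquad x_t=x+\sqrt t\,c,$$
where $G^{(N)}$ is a standard Gaussian matrix independent of $A^{(N)}$. Nothing
is assumed about the joint distribution for different $N$. The matrix
$G^{(N)}$ may also depend on $t$, so that $\sqrt t\,G^{(N)}$ can be a matrix
Brownian motion, as in \cite{Sni}.

\begin{proposition}\label{prop:moments}
If $A^{(N)}\to x$ in $\star$--moments almost surely, then for each $t>0$ also
$A^{(N)}_t\to x_t$ in $\star$--moments almost surely.
\end{proposition}

This is the standard almost sure form of \eqref{eq:voi}. For completeness we
derive it in Section \ref{sec:technical}. The next theorem is inequality
\eqref{eq:intro}.

\begin{theorem}\label{theo:key}
Let $A\in\M_N$ be non--random, let $t,\epsilon>0$, and put
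$X=A+\sqrt t\,G^{(N)}$. Then
$$\E\exp\big(N[L_\epsilon(X)-L_0(X)]\big)\leq\exp\big(4N(\epsilon/t)^{1/3}\big).$$
\end{theorem}

\begin{proof}
The columns $v_1,\dots,v_N$ of $X$ are independent random vectors, and almost
surely they form a basis of $\C^N$. For $S\subseteq\{1,\dots,N\}$ let $V_S$ be
the volume spanned by the columns $(v_i)_{i\notin S}$, that is, the square root
of their Gram determinant. Thus $V_\emptyset=|\det X|$, and $V_S=1$ if no
column remains. The expansion in principal minors reads
$\det(X\st X+\epsilon)=\sum_S\epsilon^{|S|}V_S^2$. Hence
\begin{equation}\label{eq:expansion}
\exp\big(N[L_\epsilon(X)-L_0(X)]\big)
=\frac{\sqrt{\det(X\st X+\epsilon)}}{|\det X|}
\leq\sum_S\epsilon^{|S|/2}\,\frac{V_S}{V_\emptyset}.
\end{equation}

Fix $S=\{i_1,\dots,i_k\}$ and delete the columns $v_{i_1},\dots,v_{i_k}$ one
after another. Let $H_j$ be the span of the columns which remain after $j$
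deletions, and let $l_j$ be the distance from $v_{i_j}$ to $H_j$. The $j$-th
deletion divides the volume by $l_j$, so
$$V_S/V_\emptyset=(l_1\cdots l_k)^{-1}.$$

Condition on the columns which remain after $j$ deletions. This fixes $H_j$
and $l_{j+1},\dots,l_k$. Now $l_j$ is the length of the projection of $v_{i_j}$
onto $H_j^\perp\cong\C^j$. Whatever its mean, this Gaussian vector has density
at most $(N/\pi t)^j$. A ball of radius $r$ in $\C^j$ has volume
$\pi^jr^{2j}/j!$, and $j!\geq(j/e)^j$. Therefore, conditionally,
$$P(l_j<r)\leq(r/\rho_j)^{2j},\qquad\text{where }\rho_j=\sqrt{tj/(eN)},$$
and consequently
$$\E\,l_j^{-1}=\int_0^\infty P(l_j<r)\,\frac{dr}{r^2}
\leq\int_0^\infty\min\Big(1,\frac{r^2}{\rho_j^2}\Big)\frac{dr}{r^2}
=\frac2{\rho_j}.$$
Integrating out $v_{i_1},\dots,v_{i_k}$ in this order gives
$$\E\,\frac{V_S}{V_\emptyset}\leq\prod_{j=1}^k\frac2{\rho_j}
=\frac{(4eN/t)^{k/2}}{\sqrt{k!}}.$$

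There are at most $N^k/k!$ sets $S$ of size $k$. With
$u=N(4e\epsilon/t)^{1/3}$, the expectation of \eqref{eq:expansion} is thus at
most
$$\sum_{k\geq0}\Big(\frac{u^k}{k!}\Big)^{3/2}
\leq\Big(\sum_{k\geq0}\frac{u^k}{k!}\Big)^{3/2}=e^{3u/2}.$$
Since $\frac32(4e)^{1/3}<4$, the theorem follows.
\end{proof}

To let $t$ tend to zero we need to know that a circular correction cannot
decrease the determinant. This was observed in \cite{Sni}. We deduce it from
the subharmonicity of the logarithm of the determinant, which goes back to
\cite{Brown}.

\begin{proposition}\label{prop:monotone}
For $t>0$ and $\lambda\in\C$ we have $L_0(x_t-\lambda)\geq L_0(x-\lambda)$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. For $w\in\C$ put $y=x-\lambda+wc$,
$R=(y\st y+\epsilon)^{-1}$ and $h(w)=L_\epsilon(y)$. The rule
$d\,\phi(\ln a)=\phi(a^{-1}da)$ for positive invertible $a$ \cite{FK} gives
$2\,\partial_wh=\phi(Ry\st c)$, and then
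$$2\,\partial_{\bar w}\partial_wh=\phi\big(R\,c\st(1-yRy\st)\,c\big)\geq0,$$
because $1-yRy\st=\epsilon(yy\st+\epsilon)^{-1}$ is positive. So $h$ is
subharmonic. By Section \ref{subsec:gauss} it depends only on $|w|$. The mean
value inequality gives $h(0)\leq h(\sqrt t)$, and we let $\epsilon\to0$.
\end{proof}

\section{The main result}

The following are the two main theorems of \cite{Sni}.

\begin{theorem}\label{theo:main}
Suppose that random matrices $A^{(N)}\in\M_N$ converge to $x$ in
$\star$--moments almost surely.
\begin{enumerate}
\item[(a)] For each $t>0$, almost surely $\mu_{A^{(N)}_t}\to\mu_{x_t}$ weakly.
\item[(b)] There are non--random numbers $t_N>0$ with $t_N\to0$ such that
almost surely $\mu_{A^{(N)}_{t_N}}\to\mu_x$ weakly.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theo:main2}
Suppose that non--random matrices $A^{(N)}\in\M_N$ converge to $x$ in
$\star$--moments. Then there are non--random $\tilde A^{(N)}\in\M_N$ such that
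$\|\tilde A^{(N)}-A^{(N)}\|\to0$ in the operator norm and
$\mu_{\tilde A^{(N)}}\to\mu_x$ weakly.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(a) Fix $K$ and $\epsilon>0$, and put $\delta=(\epsilon/t)^{1/3}$. We apply
Jensen's inequality to the average over $K$, and then Theorem \ref{theo:key} to
$A^{(N)}-\lambda$, conditionally on $A^{(N)}$:
$$\E\,e^{ND_{\epsilon,K}(A^{(N)}_t)}
\leq\frac1{|K|}\int_K
\E\,e^{N[L_\epsilon(A^{(N)}_t-\lambda)-L_0(A^{(N)}_t-\lambda)]}\,d\lambda
\leq e^{4N\delta}.$$
By Markov's inequality,
$P\big(D_{\epsilon,K}(A^{(N)}_t)>5\delta\big)\leq e^{-N\delta}$. By the
Borel--Cantelli lemma, almost surely
$$\limsup_{N\to\infty}D_{\epsilon,K}(A^{(N)}_t)\leq5(\epsilon/t)^{1/3}$$
for all $K$ and all rational $\epsilon>0$. As $D_{\epsilon,K}$ is monotone in
$\epsilon$, Proposition \ref{prop:moments} and Lemma \ref{lem:criterion}(b)
give the claim.

(b) As $k\to\infty$, we have $x_{1/k}\to x$ in norm, hence in
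$\star$--moments. By Proposition \ref{prop:monotone} and Lemma
\ref{lem:criterion}(a),
$$D_{\epsilon,K}(x_{1/k})\leq\frac1{|K|}\int_K
\big[L_\epsilon(x_{1/k}-\lambda)-L_0(x-\lambda)\big]\,d\lambda
\ \longrightarrow\ D_{\epsilon,K}(x).$$
So Lemma \ref{lem:criterion}(b) gives $\mu_{x_{1/k}}\to\mu_x$.

Let $d$ be a metric for weak convergence. By (a) we can choose
$N_1<N_2<\cdots$ such that
$$P\Big(\sup_{N\geq N_k}d\big(\mu_{A^{(N)}_{1/k}},\mu_{x_{1/k}}\big)>\frac1k\Big)
\leq2^{-k}.$$
Almost surely only finitely many of these events occur. It therefore suffices
to take $t_N=1/k$ for $N_k\leq N<N_{k+1}$, and $t_N=1$ for $N<N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main2}]
A real $N\times N$ matrix with independent centered Gaussian entries of
variance $1/N$ has norm greater than $3$ with probability at most $e^{-N/2}$
\cite[Theorem II.13]{DS}. Applied to the real and imaginary parts of the
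entries of $G^{(N)}$, this gives $\sup_N\|G^{(N)}\|<\infty$ almost surely.
Choose one outcome $\omega$ for which both this and the conclusion of Theorem
\ref{theo:main}(b) hold, and put
$\tilde A^{(N)}=A^{(N)}+\sqrt{t_N}\,G^{(N)}(\omega)$.
\end{proof}

\begin{remark}
The determinants converge at each fixed $\lambda$ as well. Omitting the average
over $K$ in the proof of Theorem \ref{theo:main}(a), and using Lemma
\ref{lem:criterion}(a), we find that almost surely every limit point of
$L_0(A^{(N)}_t-\lambda)$ lies between
$L_\epsilon(x_t-\lambda)-5(\epsilon/t)^{1/3}$ and $L_\epsilon(x_t-\lambda)$.
Hence $L_0(A^{(N)}_t-\lambda)\to L_0(x_t-\lambda)$ almost surely.
\end{remark}

\section{Technical results}\label{sec:technical}

It remains to pass from \eqref{eq:voi} to almost sure convergence of moments.
We use the usual variance argument, based on the Gaussian Poincar\'e
inequality \cite{Led}: a real polynomial $F$ in independent Gaussian variables
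of variance $\sigma^2$ satisfies
$\operatorname{Var}F\leq\sigma^2\,\E\|\nabla F\|^2$.

\begin{proof}[Proof of Proposition \ref{prop:moments}]
It is enough to show that $F_N=\tr W(A^{(N)},G^{(N)})$ converges almost surely
to $\phi(W(x,c))$ for each word $W$. Let $\E_N$ denote integration over
$G^{(N)}$ with $A^{(N)}$ fixed. Applying \eqref{eq:voi} to almost every
realization of the sequence $(A^{(N)})$ gives $\E_NF_N\to\phi(W(x,c))$ almost
surely.

Suppose that $G^{(N)}$ and its adjoint occur $m$ times in $W$. The derivative
of $F_N$ with respect to $G^{(N)}$ in a direction $H$ is a sum of $m$ terms of
the form $\tr(W_iH)$ or $\tr(W_iH\st)$, where the $W_i$ are fixed words
evaluated at $(A^{(N)},G^{(N)})$. The $i$-th term has modulus at most
$N^{-1/2}(\tr W_i\st W_i)^{1/2}(\Tr H\st H)^{1/2}$. The Poincar\'e inequality,
applied to $\Re F_N$ and $\Im F_N$, gives
$$s_N:=\E_N|F_N-\E_NF_N|^2\leq\frac m{N^2}\sum_{i=1}^m\E_N\tr W_i\st W_i.$$
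By \eqref{eq:voi} again, $s_N=O(N^{-2})$ almost surely. Since $s_N$ is a
function of $A^{(N)}$, the series
$$\sum_N\mathbf 1_{\{s_N\leq N^{-3/2}\}}\,|F_N-\E_NF_N|^2$$
has expectation at most $\sum_NN^{-3/2}$, so it converges almost surely. The
indicators are almost surely equal to $1$ for large $N$. Hence
$F_N-\E_NF_N\to0$ almost surely.
\end{proof}

\end{document}
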